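\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Equivariantly homeomorphic quasitoric manifolds]{A short proof that equivariantly homeomorphic quasitoric manifolds are diffeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wiemeler's theorem that the equivariant homeomorphism type of a quasitoric manifold determines its diffeomorphism type.
The two manifolds to be compared are joined by two h-cobordisms, each of which is a level set of an explicit map.
\end{abstract}

\maketitle

\section{Introduction}

Let \(T=(S^1)^n\).
A smooth \(T\)-manifold of dimension \(2n\) is \emph{locally standard} if it is covered by invariant open sets, each equivariantly diffeomorphic, up to an automorphism of \(T\), to an invariant open subset of the standard representation \(\C^n\).
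Its orbit space then inherits the structure of a smooth manifold with corners.
A \emph{quasitoric manifold} is a closed locally standard \(T\)-manifold whose orbit space admits a face-preserving homeomorphism onto a simple convex polytope.

These manifolds go back to Davis and Januszkiewicz \cite{DJ}, who proved that the polytope and the isotropy groups determine the equivariant homeomorphism type.
The equivariant diffeomorphism type depends in addition on the smooth structure of the orbit space, and any exotic four-disc can occur as a face of such a space; see \cite{W13} and also \cite{Davis}.
Wiemeler showed that this dependence disappears when the action is forgotten.

\begin{theorem}[Wiemeler \cite{W15}]\label{thm:main}
If there is an equivariant homeomorphism between two quasitoric manifolds \(M\) and \(M'\), then there is a diffeomorphism between them.
\end{theorem}

The proof in \cite{W15} treats the dimensions at most six, eight, and at least ten separately.
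It rests on the criterion of \cite{W13} for an orbit space to be diffeomorphic to a polytope, and with it on the three-dimensional Poincar\'e conjecture.
In dimensions at least ten, the four-dimensional faces are replaced one at a time, using Kervaire's theorem that homotopy four-spheres bound contractible manifolds.
In dimension eight, a gluing map is analysed by means of the s-cobordism theorem, the vanishing of \(\operatorname{Wh}(\Z^2)\) and Haefliger's isotopy theorem.

The proof in this note needs none of these steps.
It is a single argument for all \(n\geq 3\), without induction, and it never asks for the diffeomorphism type of a face.
We collapse both orbit spaces, slightly enlarged, onto the normal fan of the polytope by smooth maps \(G\) and \(G'\) whose fibres are topological balls.
For a small generic \(p\in\R^n\), the equation
\[G'(x')=G(x)+p\]
defines a \(T\)-manifold \(N\) over \(M\) and a \(T\)-manifold \(N'\) over \(M'\).
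Their orbit spaces are isotopic domains in the solution set, so \(N\cong N'\).
Replacing \(G(x)\) by \(tG(x)\), \(0\leq t\leq 1\), gives an h-cobordism from \(M\) to \(N\), and likewise there is one from \(M'\) to \(N'\).
The only deep result used is the simply connected h-cobordism theorem.

Several ingredients have precedents.
Maps from an orbit space to the cone over its nerve are standard in toric topology, see \cite{MP}.
Translating a fan by a generic vector is familiar from Fulton and Sturmfels \cite{FS}.
Lemma~\ref{lem:pullback} is in the spirit of the theory of cell-like maps \cite{Lacher} and of the work of Scharlemann and Siebenmann \cite{SS} on smooth homeomorphisms with critical points.
Everything in Section~\ref{sec:background} is known.
The contribution of this note is the comparison of \(M\) and \(M'\) in Section~\ref{sec:proof}.

\section{Background on orbit spaces and differential topology}
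\label{sec:background}

By a \emph{ball} we mean a space homeomorphic to a closed disc of some dimension \(k\geq 0\).
We use two theorems of Smale.
The first is a special case of his Vietoris theorem \cite{Smale}, combined with Whitehead's theorem.
The second is the h-cobordism theorem \cite[Theorem 9.1]{Milnor}.
\begin{itemize}
\item[(V)] A continuous map between compact manifolds, possibly with corners, is a homotopy equivalence if the preimage of every point is a ball.
\item[(H)] Let \(W\) be a compact simply connected smooth manifold of dimension at least six with \(\partial W=W_0\sqcup W_1\). If both inclusions \(W_t\to W\) are homotopy equivalences, then \(W_0\) and \(W_1\) are diffeomorphic.
\end{itemize}

Let \(N\) be locally standard, with orbit map \(\pi\).
Near an orbit with \(k\)-dimensional isotropy group, the slice theorem identifies \(N\) with \(\C^k\times T^{n-k}\times\R^{n-k}\) and \(\pi\) with
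\begin{equation}\label{eq:model}
(z,t,w)\mapsto(|z_1|^2,\dots,|z_k|^2,w).
\end{equation}
Here the isotropy circles of the \(k\) facets through the orbit rotate the \(k\) coordinates \(z_j\), and \(T^{n-k}\) is any complement to their product.
By Whitney's theorem \cite{Whitney,Schwarz}, a smooth function which is even in each of \(k\) real variables is a smooth function of their squares and the remaining variables.
So the smooth functions on \(N/T\) are exactly the invariant smooth functions on \(N\).
The same holds for the product of \(N\) with a manifold on which \(T\) acts trivially.

A quasitoric manifold \(M\) is simply connected.
Indeed, its free part is a principal \(T\)-bundle over a contractible space and has a complement of codimension two.
Hence \(\pi_1(M)\) is generated by loops in one orbit, and these contract when the orbit is moved to a fixed point.

The next lemma is a special case of the smooth classification in \cite{W22,KK}; the version in \cite{W13} is used in \cite{W15} as well.
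For completeness we include the usual sheaf argument, which goes back to Haefliger and Salem \cite{HS}.

\begin{lemma}\label{lem:lift}
Let \(N\) and \(N'\) be locally standard, with \(N/T\) contractible.
Then every diffeomorphism \(\phi:N/T\to N'/T\) which preserves isotropy groups lifts to an equivariant diffeomorphism \(N\to N'\).
\end{lemma}

\begin{proof}
Near corresponding orbits we can use the same model \eqref{eq:model} for \(N\) and \(N'\).
There \(\phi(x,w)=(h_1x_1,\dots,h_kx_k,\psi)\), where \(h_j>0\) and \(\psi\) are smooth functions of \((x,w)\).
So \((z,t,w)\mapsto(\sqrt{h_1}\,z_1,\dots,\sqrt{h_k}\,z_k,t,\psi)\) is a local lift.

Two local lifts differ by an equivariant diffeomorphism \(\sigma\) covering the identity.
At the points \((z,1,w)\) with \(z\) real, write \(\sigma=(\sigma_1,\dots,\sigma_k,\theta,w)\).
By equivariance, \(\sigma_j\) is odd in \(z_j\), and the smooth functions \(\sigma_j/z_j\) and \(\theta\) are even in each \(z_l\).
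Moreover \(|\sigma_j/z_j|=1\).
By Whitney's theorem, \(\sigma(y)=\tau(\pi(y))\,y\) for a smooth \(T\)-valued function \(\tau\), which is unique because the free orbits are dense.
Thus the differences of the local lifts form a \v{C}ech cocycle in the sheaf of smooth \(T\)-valued functions on \(N/T\).
By the exponential sequence, the first cohomology of this sheaf is \(H^2(N/T;\Z^n)=0\).
So the local lifts can be corrected to agree on overlaps.
\end{proof}

We also need Ehresmann's fibration theorem for domains with corners.

\begin{lemma}\label{lem:isotopy}
Let \(Y\) be a manifold without boundary, let \(f_1,\dots,f_m\) be smooth functions on \(Y\times[0,1]\), and put \(Y_s=\{y: f_i(y,s)\geq 0\text{ for all }i\}\).
Assume that all \(Y_s\) lie in one compact set, and that at each \(y\in Y_s\) those functions \(f_i(\cdot,s)\) which vanish at \(y\) have linearly independent differentials.
Then there is a diffeomorphism of manifolds with corners \(Y_0\to Y_1\) which, for every \(i\), matches the zero sets of \(f_i(\cdot,0)\) and \(f_i(\cdot,1)\).
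\end{lemma}

\begin{proof}
Each point of the compact set \(E=\{(y,s):y\in Y_s\}\) has a neighborhood carrying a vector field \(\partial_s+V\), with \(V\) tangent to \(Y\), such that every \(f_i\) is either positive on the neighborhood or annihilated by the field.
Patch these fields by a partition of unity.
The resulting flow preserves each zero set \(\{f_i=0\}\), and hence \(E\).
In time one it carries \(Y_0\) onto \(Y_1\).
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We begin with the h-cobordism.
No group action is involved in it.

\begin{lemma}\label{lem:pullback}
Let \(X\) be an \(n\)-manifold without boundary and \(G:X\to\R^n\) a proper smooth map such that every \(G^{-1}(v)\) is a ball.
Let \(M\) be a closed simply connected manifold of dimension at least five and \(f:M\to\R^n\) a smooth map.
Then for almost every \(p\in\R^n\),
\[\{(y,x)\in M\times X: G(x)-f(y)=p\}\]
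is a regular level set and is diffeomorphic to \(M\).
\end{lemma}

\begin{proof}
By Sard's theorem, almost every \(p\) is a regular value of
\[M\times X\times[0,1]\to\R^n,\qquad (y,x,t)\mapsto G(x)-tf(y),\]
and of its restrictions to \(t=0\) and \(t=1\).
The preimage \(W\) of such a \(p\) is a smooth cobordism between its slices \(W_0\) and \(W_1\).
It is compact because \(G\) is proper.

The fibre of the projection \(W\to M\times[0,1]\) over \((y,t)\) is the ball \(G^{-1}(p+tf(y))\).
By (V), this projection and its restrictions \(W_t\to M\times\{t\}\), \(t=0,1\), are homotopy equivalences.
So \(W\) is a simply connected h-cobordism, and \(W_1\cong W_0\) by (H).

The set in the statement is \(W_1\), while \(W_0=M\times G^{-1}(p)\).
Since \(p\) is a regular value of \(G\), the ball \(G^{-1}(p)\) has dimension zero.
Hence it is a point.
\end{proof}

Next we construct the maps to which this lemma will be applied.
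Let \(P\subset\R^n\) be a simple \(n\)-polytope with facets \(P_1,\dots,P_m\) and outer normal vectors \(a_1,\dots,a_m\).
Write \(P_I=\bigcap_{i\in I}P_i\) and \(P_\emptyset=P\).
The normal fan of \(P\) is complete and simplicial \cite[Chapter 7]{Ziegler}.
This says that every \(v\in\R^n\) has a unique expression
\begin{equation}\label{eq:fan}
v=\sum_{i=1}^m c_i(v)\,a_i\qquad\text{with } c_i(v)\geq 0\text{ and } P_{\{i\,:\,c_i(v)>0\}}\neq\emptyset.
\end{equation}
The functions \(c_i\) are continuous and are linear on each of the finitely many cones.
In particular, they are Lipschitz.

\begin{lemma}\label{lem:collapse}
Let \(Q\) be the orbit space of a quasitoric manifold over \(P\), and let \(F_i\) be its facet corresponding to \(P_i\).
There are an \(n\)-manifold \(X\) without boundary and a proper smooth map \(G:X\to\R^n\) such that the functions \(u_i=c_i\circ G\) are smooth and the following hold.
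\begin{enumerate}
\item Every \(G^{-1}(v)\) is a ball.
\item If \(u_i(x)>0\), there is a tangent vector \(V\) at \(x\) with \(du_j(V)=\delta_{ij}\) for all \(j\).
\item There is a diffeomorphism from \(Q\) onto \(\{x\in X:u_i(x)\leq 1\text{ for all }i\}\) under which \(F_i\) is given by \(u_i=1\).
\end{enumerate}
\end{lemma}

\begin{proof}
Embed \(Q\) in an \(n\)-manifold without boundary \cite{DH} and choose defining functions \(r_i\) for its facets.
After shrinking the ambient manifold we have \(Q=\{r_i\geq0\text{ for all }i\}\) and \(F_i=Q\cap\{r_i=0\}\), and at each \(x\in Q\) the \(dr_i\) with \(r_i(x)=0\) are linearly independent.
Since \(Q\) is compact, we can multiply the \(r_i\) by a large constant so that even the \(dr_i\) with \(r_i(x)\leq2\) are linearly independent.
For \(b\in[0,2]^m\), Lemma~\ref{lem:isotopy} with \(f_i=r_i-sb_i\) then gives a diffeomorphism
\begin{equation}\label{eq:shrink}
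Q\cong Q_b=\{r_i\geq b_i\text{ for all }i\},\qquad F_i\cong Q_b\cap\{r_i=b_i\}.
\end{equation}

Choose a smooth function \(\beta:(0,\infty)\to[0,\infty)\) which vanishes on \([2,\infty)\), has negative derivative on \((0,2)\), tends to \(\infty\) at \(0\), and satisfies \(\beta(1)=1\).
Let \(X\) be the interior of \(Q\) and define
\[u_i=\beta\circ r_i,\qquad G=\sum_{i=1}^m u_i\,a_i.\]

Let \(e\in[0,\infty)^m\) and \(I=\{i:e_i>0\}\), and define \(b_i\in(0,2]\) by \(\beta(b_i)=e_i\).
The fibre of \(u=(u_1,\dots,u_m)\) over \(e\) is \(Q_b\cap\{r_i=b_i\text{ for }i\in I\}\).
By \eqref{eq:shrink} it is homeomorphic to \(P_I\).
In particular \(P_I\neq\emptyset\) whenever \(e\) is a value of \(u\), so \(u_i=c_i\circ G\) by the uniqueness in \eqref{eq:fan}.
Hence \(G^{-1}(v)\) is the fibre of \(u\) over \((c_1(v),\dots,c_m(v))\), which proves (1).
It also follows that \(G\) is proper, because \(u\) is.

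At any point, the \(du_j\) with \(u_j>0\) are linearly independent and the other \(du_j\) vanish.
This gives (2).
Finally, (3) is \eqref{eq:shrink} for \(b=(1,\dots,1)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\pi:M\to Q\) and \(\pi':M'\to Q'\) be the orbit maps.
The given homeomorphism induces a homeomorphism \(Q\to Q'\) which preserves isotropy groups, and therefore faces.
So we can use one polytope \(P\) for both manifolds, in such a way that the facets \(F_i\) and \(F_i'\) have the same isotropy circle \(\lambda_i\).

If \(n\leq2\), then \(Q\) and \(Q'\) are points, intervals, or two-discs with \(m\) corners.
By the classification of curves and surfaces there is a diffeomorphism \(Q\to Q'\) taking each \(F_i\) to \(F_i'\), and Lemma~\ref{lem:lift} applies.

Let \(n\geq3\).
Take \((X,G,u_i)\) and \((X',G',u_i')\) from Lemma~\ref{lem:collapse}, and use (3) to regard \(Q\) and \(Q'\) as subsets of \(X\) and \(X'\).
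For \(p\in\R^n\) put
\begin{align*}
Y&=\{(x,x')\in X\times X': G'(x')-G(x)=p\},\\
N&=\{(y,x')\in M\times X': G'(x')-G(\pi(y))=p\},\\
N'&=\{(x,y')\in X\times M': G(x)-G'(\pi'(y'))=-p\}.
\end{align*}
By Sard's theorem and Lemma~\ref{lem:pullback}, for almost every \(p\) all three are regular level sets and
\[N\cong M,\qquad N'\cong M'.\]
Since the \(c_i\) are Lipschitz, we can fix such a \(p\) which is so small that
\begin{equation}\label{eq:close}
|u_i'(x')-u_i(x)|=|c_i(G(x)+p)-c_i(G(x))|<1\qquad\text{on } Y,\text{ for all } i.
\end{equation}
It remains to show that \(N\cong N'\).

We apply Lemma~\ref{lem:isotopy} to \(Y\) and the functions
\[f_i(x,x',s)=1-(1-s)\,u_i(x)-s\,u_i'(x').\]
By \eqref{eq:close}, all \(u_i\) and \(u_i'\) are at most \(2\) on \(Y_s\).
As \(G\) and \(G'\) are proper, the \(Y_s\) lie in one compact subset of \(Y\).
If \(f_i(x,x',s)=0\), then \(u_i(x)\) and \(u_i'(x')\) are both positive, again by \eqref{eq:close}.
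Let \(V\) and \(V'\) be the vectors at \(x\) and \(x'\) given by Lemma~\ref{lem:collapse}(2).
Then \(dG(V)=a_i=dG'(V')\), so \((V,V')\) is tangent to \(Y\).
Moreover \(df_j(V,V')=-\delta_{ij}\) for all \(j\), which gives the required linear independence.
We obtain a diffeomorphism
\[\phi:\ Y_0=Y\cap(Q\times X')\ \longrightarrow\ Y_1=Y\cap(X\times Q')\]
which takes the part where \(x\in F_i\) onto the part where \(x'\in F_i'\).

Let \(T\) act on \(N\) through \(M\).
A point \((y,x')\in N\) has the same isotropy group \(H\) as \(y\).
Since \(N\) is a regular level set of an invariant map \(M\times X'\to\R^n\), the tangent \(H\)-representations of \(N\) at \((y,x')\) and of \(M\) at \(y\) become isomorphic after adding a trivial summand \(\R^n\) to each.
So they are isomorphic, and \(N\) is locally standard by the slice theorem.
Its orbit space is \(Y_0\).
Every invariant smooth function on \(N\) extends, by averaging, to one on \(M\times X'\).
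Hence these functions are exactly the restrictions to \(Y_0\) of smooth functions on \(Q\times X'\), and \(N/T=Y_0\) as smooth manifolds with corners.
In the same way \(N'\) is locally standard with \(N'/T=Y_1\).

The isotropy group over \((x,x')\in Y_0\) is the product of the \(\lambda_i\) with \(x\in F_i\).
Over \((x,x')\in Y_1\) it is the product of the \(\lambda_i\) with \(x'\in F_i'\).
So \(\phi\) preserves isotropy groups.
The fibres of the projection \(Y_0\to Q\) are fibres of \(G'\), so \(Y_0\) is contractible by (V).
Lemma~\ref{lem:lift} now gives \(N\cong N'\), and therefore \(M\cong M'\).
\end{proof}

\end{document}
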